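\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\cE}{\overline{E}}
\newcommand{\cH}{\mathcal{H}^1}
\newcommand{\vari}{\mathcal{V}_1(\overline{\Omega})}
\newcommand{\AL}{\mathcal{A}_L(\Omega)}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\ppq}{\pi_{p,q}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Long Dirichlet regions: a short proof]{Long Dirichlet regions in
Poincar\'e--Sobolev inequalities: a short proof of $\Gamma$-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

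\begin{document}

\begin{abstract}
We give a short, self-contained proof of Zucco's $\Gamma$-convergence theorem
for sub-homogeneous Poincar\'e--Sobolev constants with a connected Dirichlet
region of large length. The recovery sequence of an arbitrary varifold is
written down in one step, with no periodic homogenization, no density argument
and no diagonal extraction. The lower bound is reduced to the estimate of a
single integral. The same proof covers the homogeneous case.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the best constant in a planar Poincar\'e--Sobolev
inequality for functions that vanish on a long connected set. As in
\cite{zuc}, the data are:
\begin{itemize}
\item[-] exponents $1\le q<p<+\infty$;
\item[-] a bounded, connected, open set $\Omega\subset\R^2$ with Lipschitz
boundary;
\item[-] a continuous weight $f\colon\cO\to(0,+\infty)$;
\item[-] a continuous field $A$ of symmetric positive definite $2\times2$
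matrices on $\cO$.
\end{itemize}
For a symmetric positive definite matrix $B$ we write
$|y|_B:=(By\cdot y)^{1/2}$. Let $\AL$ be the class of continua (compact
connected sets) $\Sigma\subset\cO$ with $0<\cH(\Sigma)\le L$. The
\emph{Poincar\'e--Sobolev constant} of such a set is
\[
C(\Omega,\Sigma):=\sup_{u\in W_\Sigma(\Omega)\setminus\{0\}}R(u)^p,
\qquad
R(u):=\frac{\big(\int_\Omega f|u|^q\,dx\big)^{1/q}}
{\big(\int_\Omega|\nabla u|_{A(x)}^p\,dx\big)^{1/p}},
\]
where $W_\Sigma(\Omega)$ consists of the functions in $W^{1,p}(\Omega)$ that
vanish on $\Sigma$. For $q=1$ this is a power of the compliance of a membrane
under the load $f$, attached along $\Sigma$. Minimizing $C(\Omega,\Sigma)$ over
$\AL$ leads to the following question:
\begin{quote}
\emph{how small can $C(\Omega,\Sigma)$ be for large $L$, if the limiting
distribution of the position and direction of $\Sigma$ is prescribed?}
\end{quote}
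Zucco \cite{zuc} answered it with a $\Gamma$-convergence theorem. Our purpose
is to prove that theorem more simply, under the same hypotheses.

Section~\ref{s.main} states the theorem and compares our argument with earlier
ones. Section~\ref{s.est} proves the estimates we need. The two halves of the
theorem are proved in Sections~\ref{s.inf} and~\ref{s.sup}, and
Section~\ref{s.hom} treats $q=p$.

\section{Main result}\label{s.main}

Let $\vari$ be the space of \emph{varifolds} of unit mass, that is, of
probability measures on $\cO\times(\Sone/\pm)$, with the weak-* topology. We
represent a varifold by a probability measure on $\cO\times\Sone$, so that
convergence is tested on continuous functions $\varphi(x,y)$ even in $y$. A set
$\Sigma\in\AL$, with unit normal $\xi_\Sigma$, defines the varifold
$\theta_\Sigma$ given by
\[
\int\varphi\,d\theta_\Sigma:=\frac1{\cH(\Sigma)}
\int_\Sigma\varphi(x,\xi_\Sigma(x))\,d\cH(x).
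\]
Since $\Sigma$ is the support of the first marginal of $\theta_\Sigma$, we may
set
\[
F_L(\theta):=
\begin{cases}
L^p\,C(\Omega,\Sigma)&\text{if $\theta=\theta_\Sigma$ with $\Sigma\in\AL$,}\\
+\infty&\text{for all other $\theta\in\vari$.}
\end{cases}
\]

\begin{definition}
Disintegrate $\theta\in\vari$ as $\mu\otimes\nu_x$, where $\mu$ is its marginal
on $\cO$, and let $\rho$ be the density of the absolutely continuous part of
$\mu$. Put
\[
s:=\frac{pq}{p-q},\qquad B(x):=f(x)^{-2/q}A(x),\qquad
g(x):=\rho(x)\int_{\Sone}|y|_{B(x)}\,d\nu_x(y),
\]
so that $1/s=1/q-1/p$. With the convention $1/0=+\infty$, define
\[
F_\infty(\theta):=c_{p,q}\,\|1/g\|_{L^s(\Omega)}^p
=c_{p,q}\Bigg(\int_\Omega
\frac{f(x)^{\frac p{p-q}}\,dx}
{\big(\rho(x)\int_{\Sone}|y|_{A(x)}\,d\nu_x(y)\big)^{\frac{pq}{p-q}}}
\Bigg)^{\frac{p-q}q},
\]
where
\[
c_{p,q}:=\frac{(pq+p-q)^{1-p/q}\,p^{p/q}}{(p-1)\,q\,\ppq^p},\qquad
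\ppq:=2\int_0^1\frac{dz}{(1-z^q)^{1/p}}.
\]
\end{definition}

The following is \cite[Theorem~2.2]{zuc}.

\begin{theorem}[$\Gamma$-convergence for $q<p$]\label{t.main}
The functional $F_\infty$ is the $\Gamma$-limit of $F_L$, as $L\to+\infty$, in
the weak-* topology of $\vari$.
\end{theorem}

Asymptotic problems of this kind were studied by Mosconi and Tilli
\cite{mostil} for the average distance, and by Buttazzo and Santambrogio
\cite{butsan} and Tilli \cite{til} for the compliance. Tilli and Zucco
\cite{tz1,tz2} treated the first eigenvalue, and introduced varifolds to the
subject in \cite{tz2}. The only earlier proof of Theorem~\ref{t.main} known to
us is the one in \cite{zuc}, which relies on \cite{tz1,tz2} for several steps.

We keep several ideas from these papers. Test functions depending on the
distance from the Dirichlet set, as in P\'olya's method \cite{pol}, are
combined in \cite{til,tz1} with a bound for the area of a tube around a
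continuum. Lemma~\ref{l.tube} is a local, anisotropic form of that bound (see
also \cite[Lemma~4.2]{mostil}). The use of cell averages and Fatou's lemma
follows \cite{zuc}. Sharing a square among combs of different directions, in
the proportions used below, is an idea of \cite{tz2}. The simplifications are
the following.
\begin{itemize}
\item[-] \emph{The recovery sequence is built in one step.} In \cite{zuc} a
tile is repeated periodically in a square, atomic distributions of directions
are replaced by general ones, squares are patched together, the length is
corrected, and a density argument reaches general varifolds. Here each comb is
given \emph{exactly} the length that $\theta$ prescribes. The length constraint
and the weak-* convergence are then immediate, and the energy is estimated at
each fixed $L$.
\item[-] \emph{The shape of the gaps of a comb plays no role.} Slicing along
one direction gives the sharp bound in any bounded open set. This replaces the
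analysis of trapezoids and exceptional polygons.
\item[-] \emph{The lower bound needs one integral.} Our test function $w$ has
$|\nabla w|^p$ bounded by a multiple of $1-w^q$, so an estimate of
$\int(1-w^q)$ controls both terms of the quotient. We need neither the coarea
formula, nor a formula for $C$ on disjoint unions, nor the fact that good
Dirichlet regions fill $\Omega$.
\end{itemize}

No result of those papers is used below. Besides basic measure theory, we use
two textbook facts.

First, a continuum of finite length is rectifiable, and any two of its points
are joined within it by a simple rectifiable arc \cite[Section~4.4]{ambtil}.

Second, the precise representative of a function in $W^{1,p}(\R^2)$ is locally
absolutely continuous on almost every line of a given direction
\cite[Section~4.9]{evagar}. As usual, ``$u$ vanishes on $\Sigma$'' refers to
this representative of a Sobolev extension of $u$. It does not matter here
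whether one disregards sets of zero $p$-capacity or, more generously, all
$\cH$-null sets. In both cases almost every line of a given direction misses
the exceptional set, and on such a line $u$ is zero at every point of $\Sigma$.

\section{Estimates for Poincar\'e--Sobolev constants}\label{s.est}

\subsection{General facts}

Let $p'=p/(p-1)$ and
\[
a:=\frac{p'}{p'+q},\qquad b:=\frac q{p'+q}=1-a,\qquad
\kappa:=\frac{a^{1/q}}{b^{1/p}\,\ppq}.
\]
Substitution gives $\kappa^p=c_{p,q}$. Integrating
$J:=2\int_0^1(1-z^q)^{1/p'}dz$ by parts gives $J=\frac q{p'}(\ppq-J)$, that is,
\begin{equation}\label{J}
2\int_0^1(1-z^q)^{1/p'}\,dz=b\,\ppq .
\end{equation}
The next inequality goes back to Schmidt \cite{sch}. We include a proof, in the
manner of Sz.-Nagy \cite{nagy}.

\begin{lemma}[The inequality on an interval]\label{l.1d}
If $I$ is a bounded interval and $v\in W^{1,p}_0(I)$, then
$\|v\|_{L^q(I)}\le\kappa\,|I|^{1+1/s}\|v'\|_{L^p(I)}$.
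\end{lemma}

\begin{proof}
Replacing $v$ by $|v|$ and rescaling, we may assume that $I=(0,1)$, $v\ge0$ and
$\max v=1$. Let $\alpha=\int_0^1v^q$. Since $v$ goes from $0$ to $1$ and back,
\eqref{J} and H\"older's inequality give
\[
b\,\ppq\le\int_0^1(1-v^q)^{1/p'}|v'|\le(1-\alpha)^{1/p'}\|v'\|_{L^p}.
\]
Multiply by $\|v\|_{L^q}=\alpha^{1/q}$, and note that
$\alpha^{1/q}(1-\alpha)^{1/p'}$ is largest at $\alpha=a$, where it equals
$a^{1/q}b^{1/p'}=\kappa\,b\,\ppq$.
\end{proof}

Both halves of the proof use the same decomposition of $\Omega$.

\begin{definition}[Cells]\label{d.cells}
Fix $\theta\in\vari$. For each integer $k\ge1$ choose a square grid of side
$1/k$, parallel to the axes, whose lines are $\mu$-null. This is possible
because only countably many horizontal or vertical lines carry mass. The
\emph{cells} of order $k$ are the nonempty sets $E=Q\cap\Omega$, where $Q$ is
an open square of the grid. Their closures cover $\cO$ and overlap in
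$\mu$-null sets. For each cell pick $x_E\in E$, and put
\[
f_E:=f(x_E),\qquad B_E:=B(x_E),\qquad
g_E:=\frac1{|E|}\int_{\cE\times\Sone}|y|_{B(x)}\,d\theta .
\]
Let $g_k$ be the function equal to $g_E$ on each cell $E$ of order $k$.
\end{definition}

The absolutely continuous part of the measure
$V\mapsto\int_{V\times\Sone}|y|_{B(x)}\,d\theta$ has density $g$. In particular
$g_E\ge|E|^{-1}\int_Eg$. Lebesgue's differentiation theorem for measures, and
Jensen's inequality on each cell, give respectively
\begin{equation}\label{gk}
g_k\to g\quad\text{a.e.\ in $\Omega$},\qquad\qquad
\|1/g_k\|_{L^s(\Omega)}\le\|1/g\|_{L^s(\Omega)}.
\end{equation}

Next we freeze the coefficients. By uniform continuity and positivity, there
are numbers $\eta_k\ge1$ with $\eta_k\to1$ such that
\begin{equation}\label{eta}
f(x)^{1/q}\le\eta_kf(x')^{1/q},\qquad |y|_{B(x)}\le\eta_k|y'|_{B(x')}
\end{equation}
for all $x,x'\in\cO$ and $y,y'\in\Sone$ with $|x-x'|\le2\pi/k$ and
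$|y-y'|\le2\pi/k$. Given a nonconstant $u\in W^{1,p}(\Omega)$, put
$v_E:=f_E^{1/q}u$. On $E$, the functions $f^{1/q}|u|$ and $|v_E|$ agree within
a factor $\eta_k$, while $|\nabla u|_{A(x)}=f^{1/q}|\nabla u|_{B(x)}$ and
$|\nabla v_E|_{B_E}$ agree within a factor $\eta_k^2$. Hence
\begin{equation}\label{freeze}
\eta_k^{-3}R_k(u)\le R(u)\le\eta_k^3R_k(u),\qquad
R_k(u):=\frac{\big(\sum_E\int_E|v_E|^q\big)^{1/q}}
{\big(\sum_E\int_E|\nabla v_E|_{B_E}^p\big)^{1/p}}.
\end{equation}

\subsection{Estimates with constant coefficients}

In this subsection $B$ is a fixed symmetric positive definite matrix and
$E\subset\R^2$ is any bounded open set, with complement $E^c$. For a continuum
$\Sigma$ of finite length we write
\[
\ell_B(\Sigma,E):=\int_{\Sigma\cap E}|\xi_\Sigma|_B\,d\cH,\qquad
d(x):=\min_{z\in\Sigma\cup E^c}|B^{-1/2}(x-z)|.
\]
The function $x\mapsto d(B^{1/2}x)$ is $1$-Lipschitz, so $|\nabla d|_B\le1$
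almost everywhere.

\begin{lemma}[Area of a tube]\label{l.tube}
There is a nondecreasing function $\omega$, depending only on $E$ and $B$, with
$\omega(t)\to0$ as $t\to0^+$, such that
\[
|E\cap\{d<t\}|\le2t\,\ell_B(\Sigma,E)+\omega(t)\qquad\text{for all $t>0$.}
\]
\end{lemma}

\begin{proof}
The open ellipse $D=\{x:|B^{-1/2}x|<t\}$ has width $2t|\xi|_B$ in the direction
of a unit vector $\xi$. Each line parallel to $z'-z$ meets
$(z'+D)\setminus(z+D)$ in length at most $|z'-z|$. So this set has area at most
$2t|(z'-z)^\perp|_B$, where $\perp$ is the rotation by a right angle.

Let $\gamma\subset\Sigma$ be a simple arc with an endpoint $z_0$, and take
points $z_0,z_1,\dots,z_N$ in order along $\gamma$. The vector
$(z_i-z_{i-1})^\perp$ is the integral of $\pm\xi_\Sigma$ over the subarc
between $z_{i-1}$ and $z_i$, so
$\sum_i|(z_i-z_{i-1})^\perp|_B\le\int_\gamma|\xi_\Sigma|_B\,d\cH$. Adding the
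ellipses $z_i+D$ one at a time, and then refining the subdivision, we obtain
\begin{equation}\label{arc}
|(\gamma+D)\setminus(z_0+D)|\le2t\int_\gamma|\xi_\Sigma|_B\,d\cH .
\end{equation}

Now let $x_0,x_1,\dots$ be dense in $\Sigma$ and let $K_0=E^c\cup\{x_0\}$.
Given the closed set $K_{n-1}$, follow a simple arc in $\Sigma$ from $x_n$
towards $x_0$ until it first meets $K_{n-1}$. Call this arc $\gamma_n$ (it may
be a point), and put $K_n=K_{n-1}\cup\gamma_n$. By \eqref{arc}, passing from
$K_{n-1}+D$ to $K_n+D$ adds an area of at most
$2t\int_{\gamma_n}|\xi_\Sigma|_B\,d\cH$. Apart from their last points, the arcs
$\gamma_n$ are disjoint subsets of $\Sigma\cap E$. Since the sets $K_n+D$
increase to $\{d<t\}$, the inequality follows with
$\omega(t)=|E\cap(E^c+D)|+|D|$. This tends to $0$ with $t$ because $E$ is open
and bounded.
\end{proof}

\begin{proposition}[A test function for the lower bound]\label{p.lower}
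For every $\lambda>0$ there is a Lipschitz function $w\colon\R^2\to[0,1]$,
vanishing on $\Sigma\cup E^c$, such that
\[
|\nabla w|_B^p\le(\ppq\lambda)^p(1-w^q)\ \text{ a.e.},\qquad
\int_E(1-w^q)\,dx\le\frac{b\,\ell_B(\Sigma,E)}\lambda+\omega(1/\lambda).
\]
\end{proposition}

\begin{proof}
Let $U\colon[0,\frac12]\to[0,1]$ be the inverse of
$z\mapsto\ppq^{-1}\int_0^z(1-\zeta^q)^{-1/p}d\zeta$ (a rescaled generalized
sine, cf.\ \cite{draman}), and extend it by $1$ to $[\frac12,+\infty)$. Then
$U$ is $C^1$ and $U'=\ppq(1-U^q)^{1/p}$. So $w:=U(\lambda d)$ satisfies the
first inequality.

The function $H:=1-U^q$ is nonincreasing and vanishes on $[\frac12,+\infty)$.
The substitution $z=U(\tau)$ and \eqref{J} give $2\int_0^{1/2}H\,d\tau=b$. By
Fubini's theorem, Lemma~\ref{l.tube} and an integration by parts,
\begin{align*}
\int_EH(\lambda d)\,dx
&=\int_0^{1/2}|E\cap\{d<\tau/\lambda\}|\,(-H'(\tau))\,d\tau\\
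&\le\frac{2\,\ell_B(\Sigma,E)}\lambda\int_0^{1/2}H\,d\tau+\omega(1/\lambda).
\qedhere
\end{align*}
\end{proof}

A \emph{comb} in $E$, with normal $\xi\in\Sone$ and spacing $h>0$, is a set
$\{x\in E:x\cdot\xi\in\sigma+h\Z\}$. We call $\sigma\in\R$ its \emph{shift}.
The next bound is the classical slicing argument, applied in the direction
$B\xi$.

\begin{proposition}[Upper bound for combs]\label{p.upper}
If $v\in W^{1,p}(\R^2)$ vanishes on $\partial E$ and on a comb in $E$ with
normal $\xi$ and spacing $h$, then
\[
\int_E|v|^q\le\Big(\frac{\kappa h}{|\xi|_B}\Big)^q\,|E|^{1-q/p}
\Big(\int_E|\nabla v|_B^p\Big)^{q/p}.
\]
\end{proposition}

\begin{proof}
Let $e=B\xi/|\xi|_B$. Then $e\cdot\xi=|\xi|_B$, and
$|e\cdot\nabla v|\le|\nabla v|_B$ by the Cauchy--Schwarz inequality. On a line
$\tau\mapsto z+\tau e$, the parameters of the points of $E$ outside the comb
form disjoint open intervals $I$ with $|I|\le h/|\xi|_B$. For almost every such
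line, $v$ restricts to a function in $W^{1,p}_0(I)$ on each of them. Then
Lemma~\ref{l.1d} gives
\[
\int_I|v|^q\,d\tau\le\Big(\frac{\kappa h}{|\xi|_B}\Big)^q
\Big(\int_I1\,d\tau\Big)^{1-q/p}\Big(\int_I|\nabla v|_B^p\,d\tau\Big)^{q/p}.
\]
By H\"older's inequality, this relation persists when the three integrals are
summed over the intervals and then integrated over the lines. The constant
Jacobian of these coordinates appears to the first power on both sides, and
cancels.
\end{proof}

\section{The $\Gamma$-liminf inequality}\label{s.inf}

The topology of $\vari$ is metrizable, so Theorem~\ref{t.main} amounts to
Propositions~\ref{p.inf} and~\ref{p.sup}.

\begin{proposition}[$\Gamma$-liminf inequality]\label{p.inf}
If $\theta_L\weak\theta$ along a sequence $L\to+\infty$, then
$\liminf_LF_L(\theta_L)\ge F_\infty(\theta)$.
\end{proposition}

\begin{proof}
Discarding the terms with $F_L(\theta_L)=+\infty$, we may assume that
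$\theta_L=\theta_{\Sigma_L}$ with $\Sigma_L\in\AL$. Fix $k$, and for each cell
$E$ of order $k$ let $\lambda_E:=\eta_kg_E+1/k>0$. Since $\cH(\Sigma_L)\le L$
and $\cE$ is closed, weak-* convergence and \eqref{eta} give
\[
\limsup_L\frac{\ell_{B_E}(\Sigma_L,E)}L
\le\int_{\cE\times\Sone}|y|_{B_E}\,d\theta\le\lambda_E|E|.
\]
Let $w_E$ be the function given by Proposition~\ref{p.lower} for $E$, $B_E$,
$\Sigma_L$ and $\lambda=L\lambda_E$. Then $\int_E(1-w_E^q)\le b|E|+o(1)$ as
$L\to+\infty$, and therefore
\[
\int_Ew_E^q\ge a|E|-o(1),\qquad
\int_E|\nabla w_E|_{B_E}^p\le(\ppq L\lambda_E)^p\big(b|E|+o(1)\big).
\]
For fixed numbers $t_E\ge0$, not all zero, the function
$u_L=\sum_Ef_E^{-1/q}t_Ew_E$ is Lipschitz, vanishes on $\Sigma_L$, and is
nonzero for large $L$. Thus $F_L(\theta_L)^{1/p}\ge LR(u_L)$, and
\eqref{freeze} yields
\begin{equation}\label{low}
\liminf_LF_L(\theta_L)^{1/p}\ge\eta_k^{-3}\kappa\,
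\frac{\big(\sum_Et_E^q|E|\big)^{1/q}}
{\big(\sum_Et_E^p\lambda_E^p|E|\big)^{1/p}}.
\end{equation}
Take $t_E=\lambda_E^{-s/q}$. Both sums then equal $\sum_E\lambda_E^{-s}|E|$, so
the right-hand side is
\[
\eta_k^{-3}\kappa\,\big\|(\eta_kg_k+1/k)^{-1}\big\|_{L^s(\Omega)}.
\]
By \eqref{gk} and Fatou's lemma, its lower limit as $k\to\infty$ is at least
$\kappa\|1/g\|_{L^s(\Omega)}=F_\infty(\theta)^{1/p}$, whether this is finite or
not.
\end{proof}

\section{The $\Gamma$-limsup inequality}\label{s.sup}

A \emph{chord} of a bounded open set $V$ is a connected component of the
intersection of $V$ with a line. Its endpoints lie on $\partial V$. Hence a
continuum containing $\partial V$ remains a continuum if we add to it all the
chords on a given line, a single chord, or the closure of an initial part of a
chord.

\begin{proposition}[$\Gamma$-limsup inequality]\label{p.sup}
For every $\theta\in\vari$ there are $\theta_L\in\vari$ such that
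$\theta_L\weak\theta$ and $\limsup_LF_L(\theta_L)\le F_\infty(\theta)$, as
$L\to+\infty$.
\end{proposition}

\begin{proof}
If $F_\infty(\theta)=+\infty$, take $\theta_L=\theta$. Otherwise every $g_E$ is
positive, by \eqref{gk}. Let $L$ be large, and use the cells of order
$k:=\lfloor L^{1/3}\rfloor$.

\smallskip
- \emph{Step 1: the set $\Sigma_L$.}
Partition $\Sone$ into $k$ arcs $S_j$ of equal length, pick $\xi_j\in S_j$, and
put $\beta_{E,j}:=\theta(\cE\times S_j)$. These numbers add up to $1$. We keep
only the pairs $(E,j)$ with $\beta_{E,j}>0$; each cell occurs in at least one.
Cut each cell $E$, along fewer than $k$ vertical lines, into open pieces
$P_{E,j}$ with areas proportional to $\beta_{E,j}|\xi_j|_{B_E}$. By
\eqref{eta},
\begin{equation}\label{ratio}
\frac{|P_{E,j}|}{\beta_{E,j}|\xi_j|_{B_E}}
=\frac{|E|}{\sum_i\beta_{E,i}|\xi_i|_{B_E}}\le\frac{\eta_k}{g_E}.
\end{equation}

The boundary $\partial\Omega$ is a finite union of Lipschitz arcs. Joining them
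by polygonal paths in $\cO$ gives a continuum of finite length, independent of
$L$. Add to it the part of the grid inside $\Omega$, and then the vertical cuts
inside each cell. The result is a continuum $\Lambda\subset\cO$ containing the
boundary of every piece. There are $O(k^2)$ cells, and the cuts in each have
total length at most $1$. Hence $\cH(\Lambda)=O(k^2)=o(L)$, and
\[
L':=L-\cH(\Lambda)\quad\text{satisfies}\quad L'/L\to1 .
\]

In $P_{E,j}$ consider the combs with normal $\xi_j$ and spacing
\[
h_{E,j}:=\frac{|P_{E,j}|}{L'\beta_{E,j}}.
\]
By Fubini's theorem, their length averaged over the shifts
$\sigma\in(0,h_{E,j})$ is $|P_{E,j}|/h_{E,j}=L'\beta_{E,j}$. Choose one of
length at most $L'\beta_{E,j}$. Since $P_{E,j}$ contains a disc, it has
infinitely many other chords orthogonal to $\xi_j$, with lengths bounded away
from zero. Adding finitely many of them to the comb, the last one only in part,
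we obtain a set $T_{E,j}\subset P_{E,j}$ with normal $\xi_j$ and
\begin{equation}\label{exact}
\cH(T_{E,j})=L'\beta_{E,j}.
\end{equation}
Then $\Sigma_L:=\Lambda\cup\bigcup_{E,j}T_{E,j}$ is a continuum, and
$L'\le\cH(\Sigma_L)\le L$ because the sets $T_{E,j}$ are disjoint. So
$\Sigma_L\in\AL$, and we put $\theta_L:=\theta_{\Sigma_L}$.

\smallskip
- \emph{Step 2: weak-* convergence.}
Let $\varphi$ be continuous on $\cO\times\Sone$ and even in $y$. Since
$\cH(\Lambda)=o(L)$,
\[
\int\varphi\,d\theta_L
=\sum_{E,j}\frac1{L'}\int_{T_{E,j}}\varphi(x,\xi_j)\,d\cH+o(1).
\]
By \eqref{exact}, the term of index $(E,j)$ differs from
$\int_{\cE\times S_j}\varphi\,d\theta$ by at most $\beta_{E,j}$ times the
oscillation of $\varphi$ on $\cE\times S_j$. These sets have diameter $O(1/k)$,
so $\theta_L\weak\theta$.

\smallskip
- \emph{Step 3: the energy.}
Let $u\in W_{\Sigma_L}(\Omega)\setminus\{0\}$ and $v_E=f_E^{1/q}u$. By
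\eqref{ratio} we have $h_{E,j}/|\xi_j|_{B_E}\le\eta_k/(L'g_E)$. So
Proposition~\ref{p.upper}, applied in $P=P_{E,j}$, gives
\begin{equation}\label{piece}
\int_P|v_E|^q\le\Big(\frac{\kappa\eta_k}{L'g_E}\Big)^q|P|^{1-q/p}
\Big(\int_P|\nabla v_E|_{B_E}^p\Big)^{q/p}.
\end{equation}
Here $g_E^{-q}|P|^{1-q/p}=(\int_Pg_k^{-s})^{q/s}$, and $q/s+q/p=1$. Summing
over the pieces with H\"older's inequality, we find
$R_k(u)\le\kappa\eta_k\|1/g_k\|_{L^s(\Omega)}/L'$. By \eqref{freeze} and
\eqref{gk},
\[
F_L(\theta_L)\le\Big(\eta_k^4\,\frac L{L'}\Big)^pF_\infty(\theta),
\]
and the factor in parentheses tends to $1$.
\end{proof}

This completes the proof of Theorem~\ref{t.main}.

\section{The case $q=p$}\label{s.hom}

The homogeneous version of the theorem is stated in \cite[Theorem~6.1]{zuc},
where the reader is referred to the methods of \cite{tz1,tz2}. It is the case
$s=\infty$ of the argument above.

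\begin{theorem}[$\Gamma$-convergence for $q=p$]
If $1<q=p<+\infty$, then $F_L$ $\Gamma$-converges on $\vari$, as
$L\to+\infty$, to
\[
c_{p,p}\,\|1/g\|_{L^\infty(\Omega)}^p
=c_{p,p}\esssup_{x\in\Omega}
\frac{f(x)}{\big(\rho(x)\int_{\Sone}|y|_{A(x)}\,d\nu_x(y)\big)^p}.
\]
\end{theorem}

\begin{proof}
Section~\ref{s.est} holds with $1/s=0$; the inequality in \eqref{gk} now
follows directly from $g_E\ge|E|^{-1}\int_Eg$. In \eqref{low}, take $t_E=1$ for
one cell where $\lambda_E$ is least, and $t_E=0$ for the others. The quotient
there equals $\|(\eta_kg_k+1/k)^{-1}\|_{L^\infty(\Omega)}$. The $L^\infty$ norm
is lower semicontinuous under almost everywhere convergence, so the
$\Gamma$-liminf inequality follows. For the $\Gamma$-limsup inequality use the
same sets $\Sigma_L$. Adding the inequalities \eqref{piece} gives
$R_k(u)\le\kappa\eta_k\|1/g_k\|_{L^\infty(\Omega)}/L'$, and we conclude as
before.
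\end{proof}

For $q>p$ the use of H\"older's inequality in Proposition~\ref{p.upper} is no
longer valid, and we make no claim about that case, which is
\cite[Open Problem~6.2]{zuc}.

\end{document}
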